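\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\dm}{\det\nolimits_m}
\newcommand{\Toep}{\operatorname{Toep}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Magnetization of free fermions in disguise]{Magnetization of free fermions in disguise\\ and of free parafermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the order parameters of Fendley's chain of free fermions in disguise, of Baxter's $\mathbb Z_N$ chain, and of the multispin family that contains both. For arbitrary positive couplings, the ground state magnetization at distance~$m$ from the boundary is an $m\times m$ minor of a fractional power of a banded matrix. For Fendley's chain with three-periodic couplings $b_1>b_2,b_3$, it tends to $[(1-b_2^2/b_1^2)(1-b_3^2/b_1^2)]^{1/8}$, and the bulk string order is the square of this number. At the multicritical point we obtain a product formula and the decay~$m^{-1/4}$. For Baxter's chain the magnetization exponents are $r(N-r)/2N^2$.
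\end{abstract}

\maketitle

\section{Introduction}

The transverse-field Ising chain is solved in two senses: its spectrum is that of free fermions, and its spontaneous magnetization is given by the Onsager--Yang formula with exponent~$\frac18$~\cite{pfeuty}. There are chains for which only the first half of this picture has been available. In 1989 Baxter~\cite{baxter89} found a non-Hermitian $\mathbb Z_N$ clock chain with energies $-\sum_k\omega^{n_k}\epsilon_k$, where $\omega=e^{2\pi\ii/N}$. Fendley~\cite{fendley14} explained this spectrum in terms of \emph{free parafermions}. He later discovered a Hermitian chain of \emph{free fermions in disguise}~\cite{fendley19}, which has a free spectrum although no Jordan--Wigner transformation makes it quadratic~\cite{ECF}. With three-periodic couplings it has three gapped phases, which meet at a multicritical point with dynamical exponent~$\frac32$. Alcaraz and Pimenta~\cite{AP1,AP2} included both chains in one family; see also~\cite{MEWC} and the survey~\cite{BHL}.

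Much less is known about correlations, since the spins are nonlinear and nonlocal functions of the free modes and Wick's theorem does not apply to them. For Baxter's chain, exact results concern spins at the ends of the chain~\cite{baxter14,AYP1,AYP2} and the one-site and nearest-neighbor quantities given by the Hellmann--Feynman theorem~\cite{LHBZ}. For Fendley's chain, dynamical correlations of operators generated from the edge were found in~\cite{VMP}; see~\cite{FVP,dyn} for further work on dynamics. An additional difficulty here is that the ground state is exponentially degenerate. Vernier and Piroli~\cite{VP}, who resolved this degeneracy, describe the computation of correlation functions as essentially open. To the best of our knowledge, the order parameter has not been computed for any member of the family other than the Ising chain. In this paper we compute it for all of them.

Our starting point is the work of Chelkak, Hongler and Mahfouf~\cite{CHM} on the layered planar Ising model. They insert a disorder operator next to a spin, use separate constraints on the resulting observable to the left and to the right of the insertion, and read the magnetization from its extreme coefficients. The answer is a principal minor of the square root of a Jacobi matrix. We show that this scheme survives without local fermions. The observable becomes a polynomial in the spectral parameter, and the two constraints become degree bounds that determine it up to normalization. The normalization needs a new argument, in which we deform~$\omega$ to first order and recognize a classical integrable flow.

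Let us now define the model. Fix integers $N\ge2$, $p\ge1$, $L\ge 1$ and put $d:=p+1$. Let $g_1,\dots,g_{dL}$ be unitary operators on a finite-dimensional space such that
\begin{equation}\label{eq:algebra}
g_a^N=1,\qquad g_cg_a=\omega g_ag_c\ \ \text{if}\ \ 0<c-a\le p,\qquad g_cg_a=g_ag_c\ \ \text{if}\ \ c-a>p.
\end{equation}
Given couplings $b_a>0$, the Hamiltonian and the \emph{order operators} are
\[
H:=-\sum_{a=1}^{dL}b_ag_a,\qquad \sigma_m:=g_1\,g_{d+1}\cdots g_{d(m-1)+1},\quad 1\le m\le L.
\]
In terms of clock and shift matrices with $ZX=\omega XZ$, one can always take $g_a=Z_a\cdots Z_{a+p-1}X_{a+p}$. The two main examples are the following.
\begin{itemize}
\item Fendley's chain is the case $N=p=2$.
\item Baxter's chain is the case $p=1$ with $g_{2k-1}=Z_{k-1}Z_k^{-1}$, $g_{2k}=X_k$ and the fixed boundary spin $Z_0=1$. Here $\sigma_m=Z_m^{-1}$ is the spin at site~$m$.
\end{itemize}

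Put $\alpha_a:=b_a^N$. Let $D$ be the square matrix of size $dL+p$ whose only nonzero entries are $D_{a,a+1}=1$ and $D_{a+p,a}=\alpha_a$, and let
\begin{equation}\label{eq:J}
J:=\big[\,(D^d)_{di+1,\,dk+1}\,\big]_{i,k=0}^L .
\end{equation}
This banded matrix has simple eigenvalues $0=\lambda_0<\lambda_1<\dots<\lambda_L$. The operator~$H$ is diagonalizable, with eigenvalues $-\sum_{k=1}^L\omega^{n_k}\epsilon_k$, where $\epsilon_k:=\lambda_k^{1/N}$ and $n\in\mathbb Z_N^L$; we reprove this in Section~\ref{sec:comb}. Let $\Pi$ be the spectral projector of~$H$ for the ground state energy $-\sum_k\epsilon_k$. We write $\dm Y$ for the determinant of the upper left $m\times m$ block of a matrix~$Y$.

\begin{theo}\label{thm:main}
For all positive couplings, $1\le m\le L$ and $1\le r\le N-1$, we have
\begin{equation}\label{eq:main}
\Pi\,\sigma_m^r\,\Pi=M_{m,L}(\tfrac rN)\cdot\Pi,\qquad
M_{m,L}(s):=\frac{\dm J^s}{(\alpha_1\alpha_{d+1}\cdots\alpha_{d(m-1)+1})^s}\,.
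\end{equation}
\end{theo}

Thus, for $N=2$, all ground states have the same magnetization. For $N\ge3$ the formula gives the usual expectation between left and right ground states.

\begin{rem}
If $p=1$, then $J$ is diagonally conjugate to a Jacobi matrix. In terms of its spectral measure~$\nu$ and the Hankel determinants~$\mathrm H_m$ of moments,
\[
M_{m,L}(s)=\mathrm H_m[\lambda^s\nu]\,/\,(\mathrm H_m[\nu]^{1-s}\,\mathrm H_m[\lambda\nu]^{s}).
\]
For $s=\frac12$ this is the expression found in~\cite[Theorem~1.1]{CHM}.
\end{rem}

In the next three results the couplings are periodic: $b_{a+d}=b_a$. The limit $M_m(s):=\lim_{L\to\infty}M_{m,L}(s)$ then exists, see Section~\ref{sub:limit}. Denote $x_+:=\max(x,0)$.

\begin{theo}\label{thm:order}
Let $s=r/N$ with $1\le r\le N-1$. For all $b_1,\dots,b_d>0$,
\begin{equation}\label{eq:order}
\lim_{m\to\infty}M_m(s)=\prod_{c=2}^{d}\Big(1-\frac{b_c^N}{b_1^N}\Big)_+^{\,r(N-r)/2N^2}.
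\end{equation}
If some $b_e$, $1\le e\le d$, is strictly larger than the other couplings in the period, then
\[
M_m(s)\sim(b_1/b_e)^{(N-r)m}\prod\nolimits_{c\ne e}(1-b_c^N/b_e^N)^{r(N-r)/2N^2}\quad\text{as}\ \ m\to\infty.
\]
\end{theo}

\begin{theo}\label{thm:crit}
Let all couplings be equal and $0<s<1$. Then
\begin{equation}\label{eq:product}
M_m(s)=\prod_{i=0}^{m-1}\frac{\gamma_m(i+s)}{\gamma_m(i)}\,,\qquad
\gamma_m(t):=\frac{\Gamma(dt+1)}{\Gamma(t+1)\,\Gamma(pt+m+1)}\,.
\end{equation}
With $G$ denoting the Barnes function,
\begin{equation}\label{eq:crit}
M_m(s)\sim\Big(\frac dm\Big)^{ps(1-s)/2}\,\prod_{c=1}^p\frac{G(c/d)\,\Gamma(c/d)^s}{G(c/d+s)}\quad\text{as}\ \ m\to\infty.
\end{equation}
\end{theo}

For Fendley's multicritical point this gives $M_1=\frac34$, $M_2=\frac{21}{32}$ and $M_m\sim\mathrm{const}\cdot m^{-1/4}$. In the Hermitian case we can also detach the string from the boundary. Note that $\sigma_m\sigma_{m'}=g_{dm+1}g_{d(m+1)+1}\cdots g_{d(m'-1)+1}$ if $N=2$ and $m<m'$.

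\begin{theo}\label{thm:bulk}
Let $N=2$ and assume that the maximum of $b_1,\dots,b_d$ is attained only once. There are constants $C,\eta>0$ such that, for all $m<m'\le L$,
\[
\big\|\,\Pi\sigma_m\sigma_{m'}\Pi-M_{m,L}(\tfrac12)M_{m',L}(\tfrac12)\,\Pi\,\big\|\le Ce^{-\eta(m'-m)}.
\]
Hence, for any choice of ground states, the expectation of $\sigma_m\sigma_{m'}$ tends to
\[
\textstyle\prod_{c=2}^d(1-b_c^2/b_1^2)_+^{1/4}
\]
when $L\to\infty$ (along any convergent subsequence) and then $m,\,m'-m\to\infty$.
\end{theo}

\begin{rem}
For $p=1$ and $k'^2=(b_2/b_1)^N$, the limit~\eqref{eq:order} coincides with the order parameter of the chiral Potts model, conjectured in~\cite{AMPT} and derived by Baxter~\cite{baxter05}; see~\cite{ISTPG} for the superintegrable case. The two models are related through the $\tau_2$ model, but their Hamiltonians are different and we do not use these results.
\end{rem}

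We do not obtain two-point functions at criticality or for $N\ge3$. On the critical surfaces we prove that $M_m\to0$, but we find the rate only at the point where all couplings are equal.

Section~\ref{sec:comb} collects the properties of~$J$ and of the transfer matrices. Theorem~\ref{thm:main} is proved in Section~\ref{sec:general}, and Theorems~\ref{thm:order} and~\ref{thm:bulk} in Section~\ref{sec:periodic}. The appendix contains the explicit computation leading to Theorem~\ref{thm:crit}.

\section{Combinatorics of the multispin chains}\label{sec:comb}

We call a set $E\subset[1,dL]$ of integers \emph{sparse} if its distinct elements differ by more than~$p$. The largest sparse subset of an interval of $n$ integers has $\lceil n/d\rceil$ elements. Let
\[
\textstyle\mathcal P(x):=\sum_{E\ \mathrm{sparse}}(-x)^{|E|}\prod_{a\in E}\alpha_a\,.
\]
This is a polynomial of degree~$L$. We set $\alpha_a:=0$ for $a\notin[1,dL]$.

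\subsection{The matrix $J$ and its spectral weights}\label{sub:J}
View $D$ as the weighted adjacency matrix of a graph with up steps $a\to a+1$ and down steps $a+p\to a$. Each step raises the residue modulo~$d$ by one. Within each residue class, we label the vertex $di+c$, $1\le c\le d$, by~$i$. Let $D_-$ be the block of $D^p$ leading from residue~$1$ to residue~$0$, and let $D_+$ be the block of $D$ leading from residue~$0$ to residue~$1$. Then
\begin{equation}\label{eq:factor}
J=D_-D_+\,,\qquad\text{and we put}\quad K:=D_+D_-\,.
\end{equation}
The matrix $D_-$ has size $(L+1)\times L$ and is lower triangular with unit diagonal. The matrix $D_+$ has size $L\times(L+1)$, with entries $\alpha_{di+1}$ on the diagonal and $1$ just above it.

The entry $K_{ik}$ is a sum over paths of $d$ steps, of which $i-k+1$ are down steps. Every order of these steps is allowed: an intermediate vertex lies at most $p$ above the initial vertex and at most $p$ below the final one, so it belongs to $[1,dL+p]$.

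\begin{lem}\label{lem:J}
One has $\det(1-xJ)=\det(1-xK)=\mathcal P(x)$. The eigenvalues of $K$ are positive and simple.
\end{lem}
\begin{proof}
A simple cycle visits all intermediate vertices on its way from its minimum to its maximum, so it must return in one step. Thus the simple cycles are $(a,a+1,\dots,a+p)$, with weights~$\alpha_a$, and the cycle expansion gives $\det(1-yD)=\mathcal P(y^d)$. By the cyclic block structure of~$D$, this determinant also equals $\det(1-y^dJ)=\det(1-y^dK)$. In particular, $K$ is invertible. It is a product of nonnegative bidiagonal matrices, so all its minors are nonnegative. Its entries adjacent to the diagonal are positive. By the Gantmacher--Krein theorem~\cite{GK}, a matrix with these three properties has simple positive eigenvalues.
\end{proof}

For $S\subset\{0,\dots,L\}$ with $|S|=m$, let $\mathcal E_S$ be the spectral projector of $J$ for the eigenvalues $\lambda_k$, $k\in S$. Put $w_S:=\dm\mathcal E_S$ and $\Lambda_S:=\sum_{k\in S}\lambda_k$. Diagonalizing $J$ and applying the Cauchy--Binet formula, we get
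\begin{equation}\label{eq:CB}
\textstyle\dm f(J)=\sum_{|S|=m}w_S\prod_{k\in S}f(\lambda_k)
\end{equation}
for every function~$f$. In particular, $\sum_Sw_S=1$. We will identify these weights through their behavior under the Bogoyavlensky flow~\cite{bogo}, that is, under the vector field
\begin{equation}\label{eq:flow}
\textstyle\delta\alpha_a:=\alpha_a\sum_{i=1}^p(\alpha_{a+i}-\alpha_{a-i}).
\end{equation}
The next lemma is a version of Moser's solution of the finite Toda lattice~\cite{moser}.

\begin{lem}\label{lem:flow}
Let $j=d(m-1)+1$. Then $\delta\lambda_k=0$ and $\delta w_S=(\Lambda_S-\alpha_1-\dots-\alpha_j)\,w_S$.
\end{lem}
\begin{proof}
Let $U$ be the upper triangular part of $D^d$, including the diagonal. Its nonzero entries are $U_{a,a+d}=1$ and $U_{aa}=\alpha_{a-p}+\dots+\alpha_a$. Consider the identity $[U,D]=[D,D^d-U]$. The left side is supported on the diagonals $d+1$, $1$ and $-p$, and the right side on diagonals $\le-p$. So only the entries $[U,D]_{a+p,a}=(U_{a+p,a+p}-U_{aa})\alpha_a$ survive, which means that $\delta D=[U,D]$.

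It follows that $\delta J=[J_+,J]$, where $J_+$ is the upper triangular part of $J$. Therefore $\delta\lambda_k=0$ and
\[
\delta\mathcal E_S=[J_+,\mathcal E_S]=J\mathcal E_S-(J-J_+)\mathcal E_S-\mathcal E_SJ_+\,.
\]
We differentiate $\dm$ at $\mathcal E_S$ in these three directions. The first gives $\Lambda_Sw_S$, by~\eqref{eq:CB} applied to $e^{tJ}\mathcal E_S$. The second gives zero since $J-J_+$ is strictly lower triangular. The third gives $w_S\sum_{i<m}J_{ii}=w_S\cdot(\alpha_1+\dots+\alpha_j)$.
\end{proof}

\subsection{Transfer matrices and a disorder insertion}
It is important for us to keep the commutation factor generic. Fix $j\in[1,dL]$. Let $\mathcal A_q$ be the algebra over $\mathbb C[q^{\pm1}]$ with generators $h_1,\dots,h_{dL},\mu^{\pm1}$ and relations
\[
h_ch_a=q\,h_ah_c\ \ \text{if}\ \ 0<c-a\le p,\qquad h_a\mu=q\,\mu h_a\ \ \text{if}\ \ a\le j,
\]
all other pairs being commuting. Ordered monomials form a basis of $\mathcal A_q$. The element $\mu$ plays the role of a disorder operator placed between $j$ and $j+1$. For a sparse set $E$ let $h_E:=\prod_{a\in E}h_a$, and for an interval $I$ let
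\[
\textstyle T_I(u):=\sum_{E\subset I\ \mathrm{sparse}}(-u)^{|E|}h_E\,.
\]
We use the transfer matrix $T(u):=T_{[1,dL]}(u)$ of~\cite{fendley14,fendley19,AP2} and two observables
\[
F(u):=\mu\,T_{[1,j]}(u),\qquad F^\circ(u):=\mu\,T_{[j+1,dL]}(u).
\]
The first identity below is known~\cite{AP2}. Exchange arguments of the kind used in the proof appear in~\cite{SW,ECF}.

\begin{prop}\label{prop:exchange}
In $\mathcal A_q$ one has $T(u)T(v)=T(v)T(u)$ and
\begin{equation}\label{eq:exchange}
T(u)F(u)=F(qu)T(u),\qquad T(u)F^\circ(qu)=F^\circ(u)T(qu).
\end{equation}
\end{prop}
\begin{proof}
Given sparse sets $E,E'$, join $a\in E$ to $c\in E'$ if $|a-c|\le p$. A common element of $E$ and $E'$ forms a component by itself. Any other element has at most one neighbor on each side, so the remaining components are chains $a_1<\dots<a_n$ alternating between $E$ and $E'$. Generators from different components commute, and exchanging $E$ and $E'$ on a component keeps both sets sparse. Let $h_{\rm odd}$ and $h_{\rm even}$ be the products of $h_{a_i}$ over odd and even~$i$. Then
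\begin{equation}\label{eq:chain}
h_{\rm even}h_{\rm odd}=h_{\rm odd}h_{\rm even}\ \ \text{for odd }n,\qquad
h_{\rm even}h_{\rm odd}=q\,h_{\rm odd}h_{\rm even}\ \ \text{for even }n.
\end{equation}
The exchange on all chains of odd length swaps $|E|$ with $|E'|$ and preserves $h_Eh_{E'}$. This proves the commutativity.

After cancelling $\mu$, the first identity in~\eqref{eq:exchange} says that the terms
\[
q^{|E\cap[1,j]|}h_Eh_{E'}\qquad\text{and}\qquad q^{|E'|}h_{E'}h_E
\]
have equal sums over the pairs with $E'\subset[1,j]$ and a given value of $|E|+|E'|$. Match the terms by exchanging $E$ and $E'$ on all components contained in $[1,j]$. These components then contribute equally to both sides. In any other component, only $a_n$ exceeds~$j$, and $a_n\in E$. For odd $n$ it carries the power $q^{(n-1)/2}$ on both sides. For even $n$ it contributes $q^{n/2-1}h_{\rm even}h_{\rm odd}$ and $q^{n/2}h_{\rm odd}h_{\rm even}$. In both cases the contributions agree by~\eqref{eq:chain}.

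For the second identity we compare $q^{|E\cap[1,j]|+|E'|}h_Eh_{E'}$ with $q^{|E|}h_{E'}h_E$, where $E'\subset[j+1,dL]$, and exchange the components contained in $[j+1,dL]$. In any other component only $a_1$ is at most~$j$, and $a_1\in E$. For odd $n$ both sides carry $q^{(n+1)/2}$. For even $n$ the contributions are $q^{n/2+1}h_{\rm odd}h_{\rm even}$ and $q^{n/2}h_{\rm even}h_{\rm odd}$. Again they agree.
\end{proof}

Let $\mathbf T(u)=\sum_k\mathbf T_ku^k:=T(u)T(qu)\cdots T(q^{N-1}u)$. Iterating~\eqref{eq:exchange}, we find
\begin{equation}\label{eq:iterate}
\mathbf T(u)F(u)=F(q^Nu)\mathbf T(u).
\end{equation}

\subsection{Spectral projectors at $q=\omega$}
The results of this subsection are essentially known~\cite{fendley14,fendley19,AP2,MEWC}. We include proofs since we need them as identities in an algebra. In $\mathcal A:=\mathcal A_q/(q-\omega)$ the elements $h_a^N$ and $\mu^N$ are central, and we identify $h_a^N$ with the variable~$\alpha_a$.

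\begin{lem}\label{lem:product}
In $\mathcal A$ one has $\mathbf T(u)=\mathcal P(u^N)$.
\end{lem}
\begin{proof}
Suppose that $\mathbf T_0,\dots,\mathbf T_{k-1}$ are polynomials in the $h_a^N$. The coefficient of $u^k$ in~\eqref{eq:iterate} then gives $\mathbf T_k\mu=\mu\mathbf T_k$. So the total degree in $h_1,\dots,h_j$ of each monomial of $\mathbf T_k$ is divisible by~$N$. As $j$ is arbitrary, $\mathbf T_k$ is a polynomial in the $h_a^N$ too. Such monomials arise only if the same set $E$ is chosen in all $N$ factors of $\mathbf T(u)$, and this choice contributes $(-u^N)^{|E|}h_E^N$.
\end{proof}

Let $\mathcal R$ be the integral domain of complex-valued real-analytic functions of $\alpha\in(0,\infty)^{dL}$. By Lemma~\ref{lem:J}, it contains all $\epsilon_k$ and $w_S$. The algebra
\[
\mathcal B:=\mathcal R\otimes_{\mathbb C[\alpha]}\mathcal A
\]
is a free $\mathcal R$-module. Every identity in $\mathcal B$ that does not involve $\mu$ can be specialized to our chain by evaluating the functions and substituting $h_a=b_ag_a$.

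\begin{lem}\label{lem:proj}
There are elements $\Pi_n\in\mathcal B$, $n\in\mathbb Z_N^L$, such that $\sum_n\Pi_n=1$, $\Pi_n\Pi_{n'}=0$ for $n\ne n'$, and
\[
\textstyle T(u)\Pi_n=t_n(u)\Pi_n,\qquad t_n(u):=\prod_{k=1}^L(1-\omega^{n_k}\epsilon_ku).
\]
They are polynomials in the coefficients of $T(u)$, with coefficients rational in $\epsilon_1,\dots,\epsilon_L$. In any representation of~\eqref{eq:algebra} all $\Pi_n$ have the same rank.
\end{lem}
\begin{proof}
For $1\le k\le L$ and $i\in\mathbb Z_N$, let $x_{k,i}$ and $y_{k,i}$ be the values of $T(u)$ and $uT'(u)$ at $u=\omega^{-i}/\epsilon_k$. Lemma~\ref{lem:product} and its derivative give
\[
\textstyle\prod_ix_{k,i}=0,\qquad\sum_iy_{k,i}\prod_{l\ne i}x_{k,l}=c_k:=N\lambda_k^{-1}\mathcal P'(\lambda_k^{-1}),
\]
and $c_k$ vanishes nowhere. The elements $e_{k,i}:=c_k^{-1}y_{k,i}\prod_{l\ne i}x_{k,l}$ satisfy $\sum_ie_{k,i}=1$ and $x_{k,i}e_{k,i}=0$. Hence $e_{k,i}e_{k,l}=0$ for $i\ne l$. Put $\Pi_n:=\prod_ke_{k,n_k}$. The polynomial $T(u)\Pi_n$ has degree at most~$L$, equals $\Pi_n$ at zero and vanishes at the $L$ zeros of~$t_n$. So it equals $t_n(u)\Pi_n$.

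The ranks do not depend on the couplings, by continuity. Consider the limit
\begin{equation}\label{eq:decouple}
b_a\to0\ \ \text{for}\ \ a\not\equiv1\bmod d,\qquad b_1<b_{d+1}<b_{2d+1}<\dots\ \ \text{fixed}.
\end{equation}
Then $\epsilon_k\to b_{d(k-1)+1}$, the formula for $\Pi_n$ stays regular, and $\Pi_n$ tends to the projector on the joint eigenspace $\{g_{d(k-1)+1}=\omega^{n_k}\ \text{for all}\ k\}$. Conjugation by $g_{dk}$ shifts $n_k$ and $n_{k+1}$ by opposite units if $k<L$, and shifts only $n_L$ if $k=L$. Hence all these projectors are conjugate.
\end{proof}

Since $H$ is the coefficient of $u$ in $T(u)$, this gives the spectrum stated in the introduction, and $\Pi=\Pi_0$.

\section{Chains with arbitrary couplings}\label{sec:general}

In this section $j:=d(m-1)+1$. With this choice
\begin{equation}\label{eq:degrees}
\deg F=m,\qquad \deg F^\circ=L-m+1 .
\end{equation}
Moreover, $[1,j]$ has only one sparse subset of size~$m$. So the leading coefficient of $F$ is $(-1)^m\mu O$, where $O:=h_1h_{d+1}\cdots h_j$ specializes to $b_1b_{d+1}\cdots b_j\,\sigma_m$.

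\subsection{First-order deformation of $\omega$}
An element that becomes central at a root of unity defines a derivation there. This is a standard construction in the theory of quantum groups, see~\cite{DKP}. We apply it to the coefficients of $\mathbf T(u)$.

\begin{lem}\label{lem:nabla}
There is a polynomial $\nabla(u)=\sum_{k\ge1}u^k\nabla_k$, whose coefficients are derivations of $\mathcal B$, such that

\noindent {\rm(i)} each $\nabla_k$ annihilates all $\epsilon_l$ and all $\Pi_n$;

\noindent {\rm(ii)} $\nabla(u)F(u)=\mathcal P(u^N)\cdot uF'(u)$;

\noindent {\rm(iii)} $\delta:=-N^{-1}\nabla_N$ acts on $\mathcal R$ as the vector field~\eqref{eq:flow}, and $\delta(\mu^N)=(\alpha_1+\dots+\alpha_j)\mu^N$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:product}, the commutator $[\mathbf T_k,x]$ is divisible by $q-\omega$ for every $x\in\mathcal A_q$. Put
\[
\nabla_kx:=(q^N-1)^{-1}[\mathbf T_k,x]\,\big|_{q=\omega}\,.
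\]
This vanishes if $x$ is divisible by $q-\omega$, so it defines a derivation of~$\mathcal A$. Writing~\eqref{eq:iterate} as $[\mathbf T(u),F(u)]=(F(q^Nu)-F(u))\mathbf T(u)$, we get~(ii).

Let $x=h_a^N$ or $x=\mu^N$. For every monomial $y$ we have $yx=q^{Ne}xy$ with $e\in\mathbb Z$, and $(q^N-1)^{-1}[y,x]$ specializes to $e\,xy$. Therefore, the terms of $\mathbf T_k$ divisible by $q-\omega$ do not contribute to $\nabla_kx$, and we may compute $\nabla_kx$ with $\mathcal P(u^N)$ in place of $\mathbf T(u)$. In particular, $\nabla_k$ acts on $\mathbb C[\alpha]$ as a polynomial vector field. It thus extends to $\mathcal R$ and to $\mathcal B$.

The coefficient of $u^N$ in $\mathcal P(u^N)$ is $-\sum_ch_c^N$. Take $y=h_c^N$. If $x=h_a^N$, then $e=\pm N$ for $0<\pm(c-a)\le p$. If $x=\mu^N$, then $e=N$ for $c\le j$. In all other cases $e=0$. This proves~(iii).

Finally, the transfer matrices commute in $\mathcal A_q$, so $\nabla_k$ annihilates the coefficients of~$T$. It then annihilates the coefficients of~$\mathcal P$, the simple roots of~$\mathcal P$, and so all $\epsilon_l$ and $\Pi_n$.
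\end{proof}

\subsection{Matrix elements of the observable}
Below $S$ always denotes an $m$-element subset of $\{0,\dots,L\}$. Let $\mathbf 1_S\in\mathbb Z_N^L$ be the indicator of $S\setminus\{0\}$; note that it determines~$S$. Recall that $\epsilon_0=0$, set $n_0:=0$, and define
\[
\textstyle\mu_{S,n}:=\Pi_{n+\mathbf 1_S}\,\mu\,\Pi_n,\qquad Q_{S,n}(u):=\prod_{k\in S}(1-\omega^{n_k}\epsilon_ku).
\]
For $m=1$ the next proposition is the known fact that an edge operator shifts at most one mode~\cite{fendley14,fendley19,baxter14,AYP2}. For $p=1$ it parallels the Pieri rule for $q$-Whittaker functions.

\begin{prop}\label{prop:select}
The element $\Pi_{n'}F(u)\Pi_n$ vanishes unless $n'=n+\mathbf 1_S$ for some~$S$, and
\begin{equation}\label{eq:select}
\Pi_{n+\mathbf 1_S}F(u)\Pi_n=Q_{S,n}(u)\,\mu_{S,n}\,.
\end{equation}
\end{prop}
\begin{proof}
Let $f:=\Pi_{n'}F\,\Pi_n$ and $f^\circ:=\Pi_{n'}F^\circ\Pi_n$, so that $f(0)=f^\circ(0)$. By Lemma~\ref{lem:nabla},
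\begin{equation}\label{eq:ode}
\nabla(u)f(u)=\mathcal P(u^N)\cdot uf'(u).
\end{equation}
Since $\nabla(0)=0$ and $\mathcal P(0)=1$, this equation determines the coefficients of $f$ recursively and linearly from $f(0)$. Hence $f(0)=0$ implies $f=0$, and there is nothing to prove in that case.

Assume that $f(0)\ne0$. Proposition~\ref{prop:exchange} gives
\begin{equation}\label{eq:two-sides}
t_{n'}(u)f(u)=t_n(u)f(\omega u),\qquad t_{n'}(u)f^\circ(\omega u)=t_n(\omega u)f^\circ(u).
\end{equation}
Choose a coordinate in the free module $\mathcal B$ and a point $\alpha$ at which this coordinate of $f(0)$ is nonzero. This turns $f$ and $f^\circ$ into nonzero scalar polynomials obeying~\eqref{eq:two-sides}.

Fix $k\ge1$ and let $z_i$, $z_i^\circ$ be their orders of vanishing at $\omega^{-i}/\epsilon_k$, where $i\in\mathbb Z_N$. Then
\[
z_i-z_{i-1}=\mathbf 1_{i=n_k}-\mathbf 1_{i=n'_k},\qquad z^\circ_i-z^\circ_{i-1}=\mathbf 1_{i=n'_k}-\mathbf 1_{i=n_k+1}\,.
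\]
Let $l_k,l_k^\circ\in[0,N-1]$ be the residues of $n'_k-n_k$ and $n_k+1-n'_k$. We see that $f$ has at least $l_k$ zeros on the circle $|u|=1/\epsilon_k$ and that $f^\circ$ has at least $l_k^\circ$ zeros there. These circles are distinct, so~\eqref{eq:degrees} yields
\[
\textstyle\sum_kl_k\le m,\qquad\sum_kl^\circ_k\le L-m+1.
\]
The sum $l_k+l_k^\circ$ equals $1$ if $l_k\in\{0,1\}$ and equals $N+1$ otherwise. As $L+N>L+1$, all $l_k$ belong to $\{0,1\}$, and $m-1\le\sum_kl_k\le m$. In other words, $n'=n+\mathbf 1_S$ for some~$S$.

Now take an arbitrary coordinate of $f$ and an arbitrary point~$\alpha$. By~\eqref{eq:two-sides}, the ratio $f/Q_{S,n}$ is invariant under $u\mapsto\omega u$. It has no poles, since $Q_{S,n}$ has at most one zero in each orbit of this rotation. So it is a polynomial in $u^N$ of degree at most $1$ in~$u$, that is, a constant. This proves~\eqref{eq:select}.
\end{proof}

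\subsection{Magnetization at distance $m$ from the boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $n\in\mathbb Z_N^L$ and put
\[
W_S:=\mu_{S,\,n+(N-1)\mathbf 1_S}\cdots\,\mu_{S,\,n+\mathbf 1_S}\,\mu_{S,n}\,.
\]
The constant and leading coefficients of $F$ are $\mu$ and $(-1)^m\mu O$. By Proposition~\ref{prop:select}, both change the label of an eigenspace only by vectors~$\mathbf 1_S$, and for all labels $n'$
\[
\textstyle\Pi_{n'+\mathbf 1_S}\,\mu O\,\Pi_{n'}=\mu_{S,n'}\prod_{k\in S}\omega^{n'_k}\epsilon_k\,.
\]
Since $O\mu=\omega^m\mu O$, we have $\mu^{N-r}(\mu O)^r=\omega^{mr(r-1)/2}\mu^NO^r$. Multiply this identity by $\Pi_n$ on both sides and insert $\sum_{n'}\Pi_{n'}$ between the $N$ factors. We get a sum over sequences $S_1,\dots,S_N$ with $\sum_i\mathbf 1_{S_i}=0$ in $\mathbb Z_N^L$. Each $k\ge1$ must belong to all of these sets or to none, so they coincide. The $r$ factors $\mu O$ act on the labels $n+i\mathbf 1_S$, $0\le i<r$, and produce the same phase $\omega^{mr(r-1)/2}$. Therefore,
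\begin{equation}\label{eq:moments}
\textstyle\mu^N\,\Pi_nO^r\Pi_n=\sum_S\big(\prod_{k\in S}\omega^{n_k}\epsilon_k\big)^r\,W_S\,,\qquad\mu^N\Pi_n=\sum_SW_S\,,
\end{equation}
where the second identity is the case $r=0$.

It remains to find $W_S$. By~\eqref{eq:select} and~\eqref{eq:ode}, we have the identity of formal power series
\[
\nabla(u)\mu_{S,n'}=\mathcal P(u^N)\cdot u\tfrac{d}{du}\log Q_{S,n'}(u)\cdot\mu_{S,n'}\,.
\]
As $\prod_{i=0}^{N-1}Q_{S,n+i\mathbf 1_S}(u)=\prod_{k\in S}(1-\lambda_ku^N)$, the Leibniz rule gives
\[
\textstyle\nabla(u)W_S=\mathcal P(u^N)\cdot u\frac{d}{du}\log\prod_{k\in S}(1-\lambda_ku^N)\cdot W_S\,.
\]
The coefficient of $u^N$ reads $\delta W_S=\Lambda_SW_S$. By Lemmas~\ref{lem:flow} and~\ref{lem:nabla}, the element $w_S\mu^N\Pi_n$ solves the same equation. So the differences $V_S:=W_S-w_S\mu^N\Pi_n$ satisfy $\delta V_S=\Lambda_SV_S$ and $\sum_SV_S=0$. Applying $\prod_{S'\ne S}(\delta-\Lambda_{S'})$ to the last identity, we obtain
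\[
\textstyle\prod_{S'\ne S}(\Lambda_S-\Lambda_{S'})\cdot V_S=0 .
\]
The $\Lambda_S$ are distinct elements of $\mathcal R$, because $\lambda_1<\dots<\lambda_L$ take arbitrary positive values in the limit~\eqref{eq:decouple}. Since $\mathcal B$ is free over the integral domain $\mathcal R$, we conclude that
\begin{equation}\label{eq:W=w}
W_S=w_S\,\mu^N\Pi_n\,.
\end{equation}
Substitute this into~\eqref{eq:moments} with $n=0$ and cancel $\mu^N$. Due to~\eqref{eq:CB}, the result is $\Pi O^r\Pi=\dm J^{r/N}\cdot\Pi$, which specializes to~\eqref{eq:main}.
\end{proof}

\begin{rem}
The proof covers every eigenspace: one only replaces $\lambda_k^{1/N}$ by $\omega^{n_k}\epsilon_k$. For $N=2$, summation over $n$ shows that the Gibbs expectation of $\sigma_m$ at inverse temperature $\beta$ equals $\dm\big(J^{1/2}\tanh(\beta J^{1/2})\big)/(b_1b_{d+1}\cdots b_j)$.
\end{rem}

\begin{lem}\label{lem:positive}
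The weights $w_S$ are nonnegative.
\end{lem}
\begin{proof}
As functions of $\alpha$, they do not depend on~$N$. Take $N=2$, $g_a=Z_a\cdots Z_{a+p-1}X_{a+p}$, and represent $\mu$ by $Z_{p+1}\cdots Z_{p+j}$. Then $\mu$ and all $\Pi_n$ are self-adjoint and $\Pi\ne0$. The identity~\eqref{eq:W=w} becomes $w_S\Pi=\Pi\mu\,\Pi_{\mathbf 1_S}\,\mu\Pi\ge0$.
\end{proof}

\section{Chains with periodic couplings}\label{sec:periodic}

\subsection{Half-infinite limit and a permutation symmetry}\label{sub:limit}
By~\eqref{eq:CB} and Lemma~\ref{lem:positive}, $\dm J^s$ is the $s$-th moment of the random variable $\prod_{k\in S}\lambda_k$ under the probability distribution $(w_S)$. This variable is bounded uniformly in~$L$. Since $J$ is banded, each integer moment is independent of $L$ for large~$L$. So the variable converges in law, and $M_m(s)$ exists.

In a path contributing to $K_{ik}$, the $c$-th step has weight $\alpha_c$ if it is a down step. Hence $K_{ik}$ is the coefficient of $z^{k-i}$ in
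\[
\textstyle\lambda(z):=z\prod_{c=1}^d(1+\alpha_c/z).
\]
In particular, $K$ is a Toeplitz matrix, symmetric as a function of $\alpha_1,\dots,\alpha_d$. For $s>0$, the factorization~\eqref{eq:factor} gives $J^s=D_-K^{s-1}D_+$. By triangularity of $D_\pm$,
\begin{equation}\label{eq:symmetry}
M_{m,L}(s)=\alpha_1^{m(1-s)}\,\dm K^{s-1}.
\end{equation}
Thus exchanging $b_1$ with $b_e$ changes $M_m(s)$ only by an explicit exponential factor. It is therefore enough to prove~\eqref{eq:order} when $b_1$ is maximal; the rest of Theorem~\ref{thm:order} follows from~\eqref{eq:symmetry}. After rescaling $H$, we assume in the next two subsections that
\[
\alpha_1=1\ge\alpha_*:=\max(\alpha_2,\dots,\alpha_d),\qquad\textstyle\Sigma:=-\sum_{c=2}^d\log(1-\alpha_c)\in(0,+\infty].
\]
Our goal is to show that $\log M_m(s)\to-\frac12s(1-s)\Sigma$.

\subsection{Szeg\H o-type asymptotics}
The half-infinite matrix $J$ is not normal, and we avoid taking its fractional powers. Instead we compute minors of entire functions of $J$ and then use the positivity of~$w_S$. The operator method recalled below goes back to Widom~\cite{widom}; see~\cite{BS}, and~\cite{BD} for its use with banded recurrence matrices.

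Let $\varphi(z)=\sum_k\varphi_kz^k$ be analytic near a circle $|z|=\rho$, and let $\varphi_\pm$ be the parts of this series with positive and negative powers. The matrix $\Toep(\varphi):=[\varphi_{k-i}]_{i,k\ge0}$ is bounded on the space with squared norm $\sum_i\rho^{-2i}|x_i|^2$. For two such functions, the commutator $[\Toep(\varphi_+),\Toep(\tilde\varphi_-)]$ is trace class, with trace
\[
\textstyle\langle\varphi,\tilde\varphi\rangle:=\sum_{k\ge1}k\,\varphi_k\tilde\varphi_{-k}\,.
\]
We say that an operator $Y$ has \emph{type} $\varphi$ if
\[
Y=e^{\varphi_0}\,e^{\Toep(\varphi_-)}\,C\,e^{\Toep(\varphi_+)},
\]
where $C$ is invertible and $C-1$ is trace class. For instance, the exponential of a trace class perturbation of $\Toep(\varphi)$ has type~$\varphi$. The outer factors are triangular, so
\begin{equation}\label{eq:szego}
e^{-m\varphi_0}\dm Y=\dm C\ \to\ \mathcal C(Y):=\det C\ne0\quad\text{as}\ \ m\to\infty.
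\end{equation}
The Helton--Howe--Pincus formula~\cite{HH} states that $\det(e^Ue^Ve^{-U}e^{-V})=e^{\operatorname{tr}[U,V]}$ for bounded $U,V$ with trace class commutator. Apply it to $U=-\Toep(\tilde\varphi_-)$ and $V=\Toep(\varphi_+)$. It shows that, if $Y$ and $\tilde Y$ have types $\varphi$ and $\tilde\varphi$, then $Y\tilde Y$ has type $\varphi+\tilde\varphi$ and
\begin{equation}\label{eq:cocycle}
\mathcal C(Y\tilde Y)=\mathcal C(Y)\,\mathcal C(\tilde Y)\,e^{\langle\varphi,\tilde\varphi\rangle}.
\end{equation}

Let $\ell_+(z):=\log(1+z)$ and $\ell_-(z):=\sum_{c=2}^d\log(1+\alpha_c/z)$, so that $\langle\ell_+,\ell_-\rangle=\Sigma$. Given a real polynomial $f$, put $\varphi:=f\circ\lambda$ and
\[
\textstyle A_f:=\langle\varphi,\varphi\rangle,\qquad B_f:=\langle\varphi,\ell_-\rangle=-\sum_{c=2}^d\varphi_+(-\alpha_c),\qquad\Delta_f:=B_f-\frac12A_f\,.
\]

\begin{prop}\label{prop:bounds}
For every real polynomial $f$ and rational $s\in(0,1)$,
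\begin{align*}
\limsup_{m\to\infty}\,\log M_m(s)&\le-s(1-s)\Delta_f\,,\\
\liminf_{m\to\infty}\,\log M_m(s)&\ge(1-s)\big((2-s)\Delta_f-\Sigma\big)\qquad\text{if}\ \ \alpha_*<1.
\end{align*}
\end{prop}
\begin{proof}
For finite $L$ and $v\ge0$, let
\[
\psi_m(v):=\log\dm\big(e^{(s-v)f(J)}J^v\big)-m(s-v)\varphi_0\,.
\]
By~\eqref{eq:CB}, Lemma~\ref{lem:positive} and H\"older's inequality, this function is convex. Hence
\begin{equation}\label{eq:convex}
(2-s)\psi_m(1)-(1-s)\psi_m(2)\ \le\ \psi_m(s)\ \le\ (1-s)\psi_m(0)+s\psi_m(1).
\end{equation}
Let $L\to\infty$. The middle term becomes $\log M_m(s)$. The other terms involve only entire functions of~$J$, so they converge to the same expressions for the half-infinite matrix
\[
\textstyle J=D_-D_+,\qquad D_-=\Toep\big(\prod_{c=2}^d(1+\alpha_c/z)\big),\qquad D_+=\Toep(1+z).
\]

The matrix $f(J)-\Toep(\varphi)$ has finitely many nonzero entries. So $e^{tf(J)}$ has type $t\varphi$ for every real $t$ and every $\rho$. By~\eqref{eq:szego} and Lemma~\ref{lem:positive}, the constant $\mathcal C(e^{tf(J)})$ is positive and does not depend on~$\rho$. By~\eqref{eq:cocycle}, the function $\log\mathcal C(e^{tf(J)})-\frac12t^2A_f$ is additive in~$t$. It therefore equals $\kappa t$ for all rational~$t$, with some $\kappa\in\mathbb R$. We claim that, as $m\to\infty$,
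\begin{align*}
\psi_m(0)&\to\kappa s+\tfrac12s^2A_f\,,\\
\psi_m(1)&\to\kappa(s-1)+\tfrac12(s-1)^2A_f+(s-1)B_f\,,\\
\psi_m(2)&\to\kappa(s-2)+\tfrac12(s-2)^2A_f+2(s-2)B_f+\Sigma\qquad\text{if}\ \ \alpha_*<1.
\end{align*}
The first line is~\eqref{eq:szego}. For the second, drop the unitriangular factor $D_+$ on the right and take $\rho>1$. Then $D_-$ has type $\ell_-$ with $\mathcal C(D_-)=1$, and~\eqref{eq:cocycle} applies. For the third, take $\alpha_*<\rho<1$. Then $J$ has type $\ell_-+\ell_+$ with $\mathcal C(J)=1$, and we apply~\eqref{eq:cocycle} twice. When these limits are substituted into~\eqref{eq:convex}, the constant $\kappa$ cancels and the stated bounds remain.
\end{proof}

\subsection{The order parameter}

\begin{lem}\label{lem:test}
The supremum of $\Delta_f$ over real polynomials $f$ is at least $\frac12\Sigma$.
\end{lem}
\begin{proof}
Fix $y>1$ and put $\Phi(y):=\prod_{c=2}^d(1-\alpha_c/y)$ and $t:=-\lambda(-y)=(y-1)\Phi(y)>0$. We will let $f(\zeta)$ approximate $\log(\zeta+t)$. First we construct a contour on which $\operatorname{Re}(\lambda+t)>0$.

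For $z=Re^{\ii\vartheta}$ with $0<\vartheta<\pi$, the function $\Theta:=\sum_{c=1}^d\arg(z+\alpha_c)-p\vartheta$ is a branch of $\arg\lambda(z)$. It has a positive derivative in $R$ and increases from $-p\vartheta$ to~$\vartheta$. So it vanishes at a unique point $R(\vartheta)$, which depends smoothly on~$\vartheta$. This smoothness extends to $\vartheta=0$, where $\Theta/\vartheta$ becomes $\sum_cR/(R+\alpha_c)-p$, a function with a simple positive zero. As $\vartheta\to\pi$, we have $\Theta\to\pi$ for fixed $R>1$ and $\limsup\Theta\le-\pi$ for fixed $R<\alpha_*$. Hence all limit points of $R(\vartheta)$ lie in $[\alpha_*,1]$.

Choose $y'\in(1,y)$ and note that $\lambda+t>0$ on $[-y',-\alpha_*]$. Follow the curve $R(\vartheta)e^{\ii\vartheta}$, on which $\lambda>0$, from $\vartheta=0$ to an angle close to~$\pi$. Then move radially to the circle $|z|=y'$ and along this circle to~$-y'$. Together with its mirror image, this path forms a piecewise smooth Jordan curve $\mathcal L$ on which $\operatorname{Re}(\lambda+t)>0$. The interval $(-y',0]$ lies inside $\mathcal L$, and $(-\infty,-y]$ lies outside.

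The function $\lambda+t$ has a pole of order $p$ at the origin, $p+1$ zeros, and winding number zero along~$\mathcal L$. So $-y$ is its only zero outside~$\mathcal L$. Near $\mathcal L$ we can thus write
\[
\chi(z):=\log(\lambda(z)+t)=\log(1+z/y)+\chi_-(z)+\mathrm{const},\qquad\chi_-(z):=\log\frac{\lambda(z)+t}{z+y}\,.
\]
Here the first term is analytic inside $\mathcal L$, while $\chi_-$ is analytic outside and vanishes at infinity.

Let $f$ run through the Taylor polynomials of $\log(\zeta+t)$ at a sufficiently large positive point. Then $\varphi=f\circ\lambda\to\chi$ uniformly near~$\mathcal L$. By the Cauchy formula, $\varphi_+(z)\to\log(1+z/y)$ uniformly near the closed interior of~$\mathcal L$. Therefore $B_f\to-\log\Phi(y)$ and
\[
A_f=\frac1{2\pi\ii}\oint_{\mathcal L}\varphi\,\varphi_+'\,dz\ \to\ \frac1{2\pi\ii}\oint_{\mathcal L}\frac{\chi_-(z)\,dz}{z+y}=-\chi_-(-y)=-\log\lambda'(-y).
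\]
Since $\lambda'(-y)=\Phi(y)+(y-1)\Phi'(y)\ge\Phi(y)$, we get $\sup_f\Delta_f\ge-\frac12\log\Phi(y)$. It remains to let $y\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Proposition~\ref{prop:bounds} and Lemma~\ref{lem:test} give $\limsup\log M_m(s)\le-\frac12s(1-s)\Sigma$. This settles the critical case $\alpha_*=1$, in which $\Sigma=+\infty$. If $\alpha_*<1$, they also give
\[
\liminf_{m\to\infty}\,\log M_m(s)\ge(1-s)\big(\tfrac12(2-s)-1\big)\Sigma=-\tfrac12s(1-s)\Sigma .
\]
This proves~\eqref{eq:order} for maximal $b_1$, and~\eqref{eq:symmetry} yields the remaining claims.
\end{proof}

\subsection{String order in the bulk}
We use the exponential clustering theorem~\cite[Theorem~2]{NS} in the following form. Consider a finite spin chain with a self-adjoint finite-range Hamiltonian and a gap above its ground space, whose projector is~$\Pi$. Let $A,B$ be self-adjoint one-site observables at distance $l$, with $\Pi B\Pi=0$. Then $|\langle\Omega,AB\,\Omega\rangle|\le C\|A\|\|B\|e^{-\eta l}$ for every unit ground state~$\Omega$. The constants depend only on a lower bound for the gap, on the on-site dimension, and on the range and strength of the interaction.

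\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
The gap of $H$ equals $2\lambda_1^{1/2}$. Take $\rho$ strictly between the two largest of the numbers $\alpha_1,\dots,\alpha_d$. On $|z|=\rho$ the symbol $\lambda(z)$ has no zeros and has winding number zero. For such a symbol, the inverses of large finite sections of $\Toep(\lambda)$ are uniformly bounded in the corresponding norm~\cite[Chapter~2]{BS}. These sections are the matrices~$K$, so $\inf_L\lambda_1>0$.

Next we choose a representation in which $\sigma_m$ is local. Put $\hat g_a:=\sigma_m$ if $a=d(m-1)+1$, and $\hat g_a:=g_a$ if $a\not\equiv1\bmod d$. These self-adjoint involutions generate the same algebra, since $g_{d(m-1)+1}=\sigma_{m-1}\sigma_m$ with $\sigma_0:=1$. The operator $\sigma_m$ anticommutes with $g_a$ exactly when $d(m-1)+1<a\le dm$. So $\hat g_a$ and $\hat g_c$ commute whenever $|a-c|>p$.

Represent $\hat g_a$ on $dL$ qubits by $X_a\prod_cZ_c$, where $c>a$ runs over the indices such that $\hat g_c$ anticommutes with~$\hat g_a$. Group the qubits into $L$ sites of $d$ qubits each. Then $H$ has finite range and $\sigma_m$ acts on the $m$-th site. By Theorem~\ref{thm:main}, the operator $B:=\sigma_{m'}-M_{m',L}(\frac12)$ satisfies $\Pi B\Pi=0$. Apply the clustering theorem with $A:=\sigma_m$. Since $\Pi AB\Pi$ is self-adjoint, its norm is at most $Ce^{-\eta(m'-m)}$. By Theorem~\ref{thm:main} again, this is the required estimate.

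The $2^{dL}$ ordered monomials in the $\hat g_a$ are linearly independent in this representation. Hence every other representation of~\eqref{eq:algebra} is its image under a $*$-homomorphism, which does not increase norms. The last claim of the theorem now follows from Theorem~\ref{thm:order}.
\end{proof}

\renewcommand{\thesection}{A}
\section{Appendix. Equal couplings: the magnetization via ballot numbers}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We may assume that all $\alpha_a=1$. For the half-infinite matrix $J$ and an integer $t\ge0$, the entry $(J^t)_{0k}$ counts nonnegative paths from $0$ to $dk$ with $dt$ steps, each equal to $+1$ or~$-p$. By the ballot theorem~\cite{DM}, for $0\le k<m$,
\[
(J^t)_{0k}=\frac{dk+1}{dt+1}\binom{dt+1}{t-k}=\gamma_m(t)R_k(t),
\]
where
\[
R_k(t):=(dk+1)\prod_{l=0}^{k-1}(t-l)\prod_{l=k+2}^m(pt+l).
\]
The top row of $J^i$ has entry $1$ at position $i$ and zeros after it. Hence, for integers $n\ge0$,
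\[
\dm J^n=\det\big[(J^{n+i})_{0k}\big]_{i,k=0}^{m-1}=\det\big[R_k(n+i)\big]_{i,k=0}^{m-1}\cdot\prod_{i=0}^{m-1}\gamma_m(n+i).
\]
All $R_k$ have degree $m-1$. So the last determinant is a constant multiple of the Vandermonde determinant of the points $n+i$, and it does not depend on~$n$. Evaluating it at $n=0$, we obtain~\eqref{eq:product} for positive integers~$s$.

Both sides of~\eqref{eq:product} are analytic in the half-plane $\operatorname{Re}s>0$ and are $O(C^{\operatorname{Re}s})$ there for some~$C$. For the left side this holds because it is a moment of a bounded nonnegative random variable, and for the right side by Stirling's formula. A bounded analytic function in this half-plane that vanishes at all positive integers is zero. This proves~\eqref{eq:product}.

To find the asymptotics, let $\tau:=\frac12s(1-s)$ and
\[
\mathcal D\phi(x):=\phi(x+s)-(1-s)\phi(x)-s\phi(x+1).
\]
For smooth $\phi$ this equals $-\tau\phi''(\xi)$ with some $\xi\in(x,x+1)$. Since $\gamma_m(0)=\gamma_m(m)=1/m!$, we have $\log M_m(s)=\sum_{i<m}\mathcal D\log\gamma_m(i)$. By the Gauss multiplication formula, $\log\gamma_m(t)$ differs by an affine function of $t$ from
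\[
\textstyle\sum_{c=1}^p\log\Gamma(t+c/d)-\log\Gamma(pt+m+1).
\]
Recall that $G(x+1)=\Gamma(x)G(x)$ and $(\log G)''(x)=\log x+o(1)$ as $x\to\infty$. The term with $x=c/d$ therefore contributes
\[
\mathcal D\log G(m+x)-\mathcal D\log G(x)=-\tau\log m+\log\frac{G(x)\Gamma(x)^s}{G(x+s)}+o(1).
\]
As $(\log\Gamma)''(x)=x^{-1}+O(x^{-2})$, the contribution of the last term is a Riemann sum converging to $\tau\int_0^1p^2(1+px)^{-1}dx=\tau p\log d$. Adding these contributions gives~\eqref{eq:crit}.
\end{proof}

\begin{rem}
For $p=1$ and $s=\frac12$, the constant in~\eqref{eq:crit} equals $2^{1/8}\pi^{1/4}G(\frac12)=2^{1/6}e^{\frac32\zeta'(-1)}$. This agrees with the critical half-plane magnetization in~\cite[Appendix]{CHM}.
\end{rem}

\end{document}
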